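\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sys}[1]{\textup{\textsf{#1}}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\sys{Z}}
\def\Zo{\sys{Z}_{2}^{\omega}}
\def\LL{\sys{L}}
\def\RCAo{\sys{RCA}_{0}^{\omega}}
\def\ZFC{\sys{ZFC}}
\def\QFAC{\sys{QF-AC}}
\def\NIN{\sys{NIN}}
\def\HBU{\sys{HBU}}
\def\WHBU{\sys{WHBU}}
\def\BCT{\sys{BCT}}
\def\BOOT{\sys{BOOT}}
\def\Arz{\sys{Arz}}
\def\Helly{\sys{Helly}}
\def\PHM{\sys{Pohm}}
\def\HAR{\sys{Harnack}_{0}}
\def\cocode{\sys{cocode}_{0}}
\def\BNC{\sys{BNC}^{\omega}}
\def\ENC{\sys{ENC}^{\omega}}
\def\UU{\sys{U}}
\def\bM{\mathbf{M}}
\def\bA{\mathbf{A}}
\def\NN{\mathcal{N}}
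\def\MM{\mathcal{M}}
\def\EE{\mathcal{E}}
\def\II{\mathcal{I}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fs{\mathfrak{s}}
\def\fx{\mathfrak{x}}
\def\fy{\mathfrak{y}}
\def\eps{\varepsilon}
\def\res{{\upharpoonright}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[The uncountability of $\R$ and cardinal characteristics]{On the uncountability of $\R$ and the cardinal characteristics of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders showed that conventional comprehension does not prove $\NIN$, the statement that $[0,1]$ has no injection to $\N$. Hence comprehension cannot classify the many theorems that imply $\NIN$. We show that the cardinal characteristics of the continuum provide a scale for these theorems. Every sentence of higher-order arithmetic receives a cardinal (or $\infty$), in such a way that provable implications become inequalities. The principle $\NIN$ receives $2^{\aleph_0}$, the Baire category theorem the dominating number, and Helly's selection theorem the splitting number. We also construct, over any universe of set theory, a model with quantifier-free choice for reals in which `countable' means `contained in a set of size $\aleph_1$'. In this model, $\NIN$ is the negation of the Continuum Hypothesis. It follows that Cicho\'n's diagram, with exactly its $23$ configurations, occurs in higher-order Reverse Mathematics, and we confirm a conjecture of Sanders and Taranovsky. Finally, a conservation theorem characterises all provable implications between principles saying that countable families are bounded.
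\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{intro}
Many theorems of analysis say that countably many objects cannot do a certain job, such as exhausting an interval or forming a set of positive measure. Reverse Mathematics asks which axioms prove such a theorem, while set theory asks how many objects the job does take. We show that in Kohlenbach's \emph{higher-order} Reverse Mathematics (RM for short), the first question is governed by the second.

\subsection{Summary}\label{summary}
Our starting point is the work of Normann and Sanders \cite{NS} on the following principle.
\begin{itemize}
\item $\NIN$: \emph{no function $Y:[0,1]\to\N$ is injective}.
\end{itemize}
They prove that $\NIN$ is independent of $\Zo$, a system with a comprehension functional for every second-order formula, and they derive $\NIN$ from a long list of classical theorems. Conventional comprehension thus gives the same verdict on every item in the list. They argue that another yardstick is needed, one on which $\NIN$ counts as weak. What structure the principles above $\NIN$ have, and where it comes from, is the subject of this paper.

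\smallskip

First of all, we construct a scale that applies to \emph{every} sentence in the language $\LL_\omega$ of finite types. Its values are cardinals, and weaker sentences have larger values. All definitions are in Section \ref{prelim}.

\begin{figure}[h]
\begin{tabular}{lll}
$\varphi$ & content & $\|\varphi\|$\\ \hline
$\NIN$ & uncountability of $\R$ & $\fc=2^{\aleph_0}$\\
$\BCT$ & Baire category theorem & $\fd$\\
$\Arz$ & Arzel\`a's convergence theorem & $\cov_\sigma(\EE)$\\
$\WHBU$ & Vitali covering & $\cov_\sigma(\NN)$\\
$\HAR$ & countable sets are null & $\non(\NN)$\\
$\Helly$ & Helly's selection theorem & $\fs$\\
$\PHM$ & countable unions of null sets are null & $\add(\NN)$\\
$\HBU$, $\cocode$, $\BOOT$ & compactness, enumeration, projection & $\aleph_1$\\
$\UU(\sqsubset)$, for proper $\sqsubset$ & countable families are $\sqsubset$-bounded & $\fb(\sqsubset)$
\end{tabular}
\caption{Third-order theorems and their cardinals}\label{table}
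\end{figure}

\begin{thm}[$\ZFC$]\label{mainA}
To each sentence $\varphi$ of $\LL_\omega$ one can assign a value $\|\varphi\|$, either an uncountable cardinal or $\infty$, with the following properties.
\begin{enumerate}
\item[(a)] If $\varphi\to\psi$ follows from $\Zo$ and true second-order sentences, then $\|\varphi\|\leq\|\psi\|$. Moreover, $\|\varphi\wedge\psi\|=\min(\|\varphi\|,\|\psi\|)$.
\item[(b)] The principles in Figure \ref{table} have the values listed there.
\item[(c)] If $\varphi$ is a $\Pi^2_2$-sentence, then $\|\varphi\|\leq\|\NIN\|$ or $\|\varphi\|=\infty$.
\end{enumerate}
\end{thm}

Item (c) gives a precise sense in which $\NIN$ is the weakest principle of its kind.

\smallskip

Secondly, higher-order RM is often developed with a fragment of the Axiom of Choice in the base theory. The distinction between $\aleph_1$ and larger values survives this addition.

\begin{thm}\label{mainB}
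Some generic extension of the universe $V$ contains an $\omega$-model $\bA$ of $\Zo+\QFAC^{1,1}$ with the same reals as $V$ and the following properties.
\begin{enumerate}
\item[(a)] A set of reals in $\bA$ is countable in $\bA$ if and only if it is included in a set that belongs to $V$ and has size $\aleph_1$ there.
\item[(b)] For $\varphi$ in Figure \ref{table} other than $\BCT$, we have $\bA\models\varphi$ if and only if $\|\varphi\|>\aleph_1$ in $V$. For $\BCT$, the `if' direction holds.
\end{enumerate}
In particular, $\NIN$ holds in $\bA$ exactly when the Continuum Hypothesis fails in $V$.
\end{thm}

Forcing results about the continuum thereby become independence results in RM. For example, Sanders and Taranovsky \cite[\S2.2]{ST} speculate that their numerical choice axiom $\BNC$ does not prove that countable sets are null. We deduce this from the properties of Laver's model (Corollary \ref{separations}).

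\smallskip

Thirdly, for measure and category the transfer is exact. Each of the ten cardinals in Cicho\'n's diagram corresponds to a basic theorem about countable families. Modulo second-order theorems of $\ZFC$, the propositional relations between these ten theorems are precisely those between the ten cardinals (Theorem \ref{cichon}).

\smallskip

Finally, we explain the agreement by a conservation result (Theorem \ref{conservation}). An implication between principles of the form `countable families are bounded' is provable in $\Zo$ if and only if it can be proved for the definable images of an \emph{arbitrary} class of reals closed under pairing, with no comprehension or induction for that class. In such proofs, the injection to $\N$ contributes nothing.

\subsection{Background: models and cardinal characteristics}\label{background}
Normann and Sanders refute $\NIN$ in two models $\mathbf{P}$ and $\mathbf{Q}$, built by means of Gandy selection \cite{NS}. They later showed that $\mathbf{P}$ satisfies $\QFAC^{\sigma,1}$ for all types $\sigma$ \cite{NSAC}. Their model $\mathbf{Q}$, whose functionals are specified on an increasing sequence of countable pieces, is the closest ancestor of our models. Long series of equivalences for principles above $\NIN$ are in \cite{NSrobust,big1,big2,ST}. Hunter \cite{hunter} introduced term models for conservation results in this area, and Schweber \cite{schweber} used forcing to separate two determinacy principles for games on reals.

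\smallskip

Analogues of Cicho\'n's diagram have been studied for Turing degrees by Rupprecht \cite{rupprecht} and by Brendle, Brooke-Taylor, Ng, and Nies \cite{BBNN}, and for degrees of constructibility by Switzer \cite{switzer}. These concern the power of a single oracle, and in the Turing case the ten nodes collapse to seven. Closer to Theorem \ref{conservation} is the parametrised diagram of Pawlikowski and Rec\l aw \cite{PR}, which classifies sets of reals by their Borel images.

\smallskip

We note two limits of our results. An inequality between values need not yield an implication: $\QFAC^{0,1}$ has value $\aleph_1$ (Section \ref{collapse}) but does not imply $\NIN$ \cite{NS}. Also, our positive results use strong base theories, since we aim to isolate the third-order content of the principles.

\section{Frameworks and models}\label{prelim}
We fix notation for RM in Section \ref{rm} and for set theory in Section \ref{sets}. The models are constructed in Section \ref{models}.

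\subsection{Reverse Mathematics}\label{rm}
\subsubsection{Systems and notations}
We assume familiarity with Kohlenbach's base theory $\RCAo$ \cite{kohlenbach}. We formulate second-order arithmetic $\Z_2$ and its language $\LL_2$ with function variables. As in \cite{NS}, the system $\Zo$ adds to $\RCAo$, for each $k$, a functional $\sys{S}^2_k$ deciding $\Sigma^1_k$-formulas of $\LL_2$. It therefore has the search operator $\mu^2$ and a functional for every $\LL_2$-definable map on $\N^\N$. The axiom $\QFAC^{\sigma,\tau}$ provides a choice function for $(\forall x^\sigma)(\exists y^\tau)\theta(x,y)$ when $\theta$ is quantifier-free. Note that $\QFAC^{1,1}$ implies $\QFAC^{0,1}$.

\smallskip

Sets are given by characteristic functions. A subset $A$ of $\R$ or $\N^\N$ is \emph{countable} if some functional with values in $\N$ is injective on $A$. A set of reals is \emph{null} if for each $\eps>0$ it is covered by a sequence of intervals of total length below $\eps$. We fix a bijective pairing function on $\N$. The \emph{columns} of $x\in\N^\N$ are the functions $(x)_n:=\lambda m.x(\langle n,m\rangle)$. We write $x\oplus y$ for the join, $\overline{x}n$ for the initial segment of length $n$, and $*$ for concatenation.

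\subsubsection{Some principles}
Apart from $\Helly$, the following principles are named as in \cite{NS}. For $\Psi:\R\to\R^+$, put $I^\Psi_x:=(x-\Psi(x),x+\Psi(x))$.
\begin{itemize}
\item $\cocode$: every countable subset of $[0,1]$ is included in a sequence.
\item $\BOOT$: for every $Y^2$, the set $\{n:(\exists f^1)(Y(f,n)=0)\}$ exists.
\item $\HBU$: for every $\Psi$, finitely many $I^\Psi_x$ with $x\in[0,1]$ cover $[0,1]$.
\item $\WHBU$: for every $\Psi$ and $\eps>0$, finitely many $I^\Psi_x$ with $x\in[0,1]$ have a union of measure greater than $1-\eps$.
\item $\HAR$: every countable subset of $[0,1]$ is null.
\item $\PHM$: the union of a sequence of null subsets of $[0,1]$ is null.
\item $\BCT$: a sequence of dense open subsets of $[0,1]$ has a common point. The sets are given by characteristic functions only.
\item $\Arz$: if uniformly bounded Riemann integrable functions $f_n$ on $[0,1]$ converge pointwise to a Riemann integrable $f$, then $\int f_n$ converges to $\int f$.
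\item $\Helly$: a sequence of functions $[0,1]\to[0,1]$ of uniformly bounded variation has a subsequence that converges at every point.
\end{itemize}

We also need a general scheme. A \emph{relation} is an $\LL_2$-formula $x\sqsubset y$ with free variables $x,y\in\N^\N$. A class $X\subseteq\N^\N$ is \emph{$\sqsubset$-bounded} if there is $y$ with $x\sqsubset y$ for all $x\in X$.

\begin{princ}[$\UU(\sqsubset)$]
For every countable $A\subseteq\N^\N$ and every $F:\N^\N\to\N^\N$, there is $y\in\N^\N$ such that $F(x)\sqsubset y$ for all $x\in A$.
\end{princ}

For eventual domination $\leq^*$, this is du Bois-Reymond's diagonal theorem.

\subsection{Set theory}\label{sets}
Our metatheory is $\ZFC$, with the usual conventions for speaking of generic extensions of $V$. We refer to \cite{jech} for forcing and to \cite{BJ,blass} for cardinal characteristics.

\smallskip

Let $\NN$ and $\MM$ be the ideals of null and of meagre subsets of $[0,1]$, and let $\EE$ be the $\sigma$-ideal generated by the closed null sets. The cardinals $\add(\II)$, $\cov(\II)$, $\non(\II)$, $\cof(\II)$, the bounding and dominating numbers $\fb$ and $\fd$, and the splitting number $\fs$ have their usual meaning. Lebesgue measure is denoted by $\mathbf m$.

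\smallskip

A family \emph{$\sigma$-covers} $X$ if every countable subset of $X$ is included in one of its members. Let $\cov_\sigma(\II)$ be the least size of a subfamily of $\II$ that $\sigma$-covers $[0,1]$. For $1\leq n<\omega$, a set of size $\aleph_n$ is $\sigma$-covered by $\aleph_n$ countable sets. Hence $\cov_\sigma(\II)=\cov(\II)$ whenever $\cov(\II)<\aleph_\omega$.

\smallskip

A relation $\sqsubset$ is \emph{proper} if all countable sets are $\sqsubset$-bounded but $\N^\N$ is not. In this case, $\fb(\sqsubset)$ is the least size of a set that is not $\sqsubset$-bounded. All cardinals in Figure \ref{table} lie between $\aleph_1$ and $\fc$. We use two standard facts from \cite[\S\S2--3]{blass}.
\begin{itemize}
\item The least number of compact sets covering $\N^\N$ is $\fd$.
\item Given fewer than $\fs$ bounded sequences of reals and an infinite $S\subseteq\N$, there is an infinite subset of $S$ along which all of them converge.
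\end{itemize}

\subsection{Some type structures}\label{models}
\subsubsection{From type two to all finite types}
All our models come from the following lemma. The construction is that of Mulry's generalised Banach--Mazur functionals \cite{mulry}, in the form known from quasi-Borel spaces \cite{HKSY}.

\smallskip

Let $(N,B)$ be a model of $\Z_2$, with numbers $N$ and functions $B$. \emph{Definable} means definable in $(N,B)$ with parameters. A set $\FF$ of maps $B\to B$ is \emph{closed} if it contains all definable maps and, whenever $F,G\in\FF$, it contains $F\circ G$, the map $x\mapsto F(x)\oplus G(x)$, and a map $F^\infty$ with
\[
(F^\infty(x))_n=F((x)_n)\quad\text{for all $x\in B$ and $n\in N$.}
\]

\begin{lemma}[Extension]\label{extension}
Every closed $\FF$ canonically determines a model $\bM$ of $\Zo$ with $\bM[0]=N$, $\bM[1]=B$, and $\bM[1\to1]=\FF$.
\end{lemma}
\begin{proof}
By recursion on the type $\sigma$, we define $\bM[\sigma]$ and a set of maps $B\to\bM[\sigma]$ called \emph{plots}. The plots of type $0$ are the maps $x\mapsto F(x)(0)$ with $F\in\FF$. Let $\bM[\sigma\to\tau]$ consist of the functions $\phi:\bM[\sigma]\to\bM[\tau]$ such that $\phi\circ p$ is a plot for each plot $p$ of type $\sigma$. A map $q:B\to\bM[\sigma\to\tau]$ is a plot if $x\mapsto q(r(x))(p(x))$ is a plot for all $r\in\FF$ and all plots $p$ of type $\sigma$. By induction, constant maps are plots, and $p\circ r$ is a plot whenever $p$ is a plot and $r\in\FF$.

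\smallskip

Call a map $\bM[\sigma_1]\times\dots\times\bM[\sigma_k]\to\bM[\tau]$ \emph{admissible} if it sends tuples of plots to plots. Projections, constants, and application are admissible, and admissible maps compose. By the two properties of plots just noted, currying an admissible map in its last argument gives an admissible map. Hence $\bM$ interprets all $\lambda$-terms with parameters. It is extensional because its elements of higher type are functions.

\smallskip

Clearly $B\subseteq\bM[1]$. If $g\in\bM[1]$, there is $F\in\FF$ with $g(x(0))=F(x)(0)$ for all $x$. Then $g$ can be read off from $F^\infty(x)$, where $(x)_n$ is constantly $n$, and so $g\in B$. Every $F\in\FF$ is a plot of type $1$, as evaluation is definable. Conversely, let $q$ be a plot of type $1$. Taking the shift for $r$ and $p(x)=x(0)$, we find $F\in\FF$ with $F(\langle n\rangle*x)(0)=q(x)(n)$. Thus $q=h'\circ F^\infty\circ h$ for definable $h,h'$, and $q\in\FF$. So the plots of type $1$ are the members of $\FF$, which gives $\bM[1\to1]=\FF$.

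\smallskip

It follows that definable operations with arguments of types $0$ and $1$ are admissible. These include the arithmetical operations, the recursor of $\RCAo$, $\mu^2$, and each $\sys{S}_k^2$. A quantifier-free formula is equivalent to an equation $t=0$. Hence quantifier-free induction reduces to induction in $(N,B)$, and $\mu^2$ yields $\QFAC^{1,0}$.
\end{proof}

\subsubsection{Models over the ground model reals}
Until Section \ref{conssec}, $B$ is the Baire space of $V$. Members of $V$ are called \emph{old}. A set is \emph{$V$-countable} if it is old and countable in $V$. Cardinalities and cardinal characteristics are always computed in $V$, and $[0,1]$ is the old unit interval.

\smallskip

The next models contain all old maps $B\to B$. We may therefore identify any old set of size at most $\fc$ with a subset of $B$ by an old injection, and the choice of injection does not matter. We do this without comment for $\R$, $\R^\N$, finite products, and cardinals $\kappa\leq\fc$.

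\begin{defi}\label{kmodel}
Let $\aleph_1\leq\kappa\leq\fc$. A \emph{$\kappa$-model} is an $\omega$-model $\bM$ of $\Zo$ in a generic extension such that $\bM[1]=B$, all old maps $B\to B$ are in $\bM$, and the following hold.
\begin{enumerate}
\item[(K1)] For each $F:B\to B$ in $\bM$ there is an old family $\DD$ of at most $\kappa$ partial maps such that, for every $V$-countable $a\subseteq B$, some $d\in\DD$ satisfies $d\subseteq F$ and $a\subseteq\dom d$.
\item[(K2)] If in $V$ the family $(A_\xi)_{\xi<\kappa}$ $\sigma$-covers $X\subseteq B$, then $\bM$ contains maps $\xi:X\to\kappa$ and $H:X\to\N$ such that $x\in A_{\xi(x)}$ for all $x\in X$, and $H(x)=H(x')$ implies $\xi(x)=\xi(x')$.
\item[(K3)] Some map in $\bM$ sends a set that is countable in $\bM$ onto $\kappa$.
\end{enumerate}
\end{defi}

In (K1), the set of $d\in\DD$ with $d\subseteq F$ need not be old. For this reason we shall select subfamilies of $\DD$ by properties that can be stated in $V$.

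\subsubsection{The collapse models}\label{collapse}
Let $\kappa$ be any uncountable cardinal. Let $G:\N\to\kappa$ be the generic surjection added by $\mathrm{Col}(\omega,\kappa)$, whose conditions are finite sequences from $\kappa$. In $V[G]$, call $F:B\to B$ \emph{amenable} if for each $x\in B$ the function with columns $F((x)_n)$ is in $B$. Equivalently, $F\res a$ is old for every $V$-countable $a$.

\smallskip

The amenable maps include the old ones. They form a closed set, because a double sequence can be rearranged into a single one. Let $\bM_\kappa$ be the model given by Lemma \ref{extension}. It is defined in $V[G]$ from the parameter $B$ alone. Since the collapse is weakly homogeneous, the theory of $\bM_\kappa$ is old and does not depend on $G$.

\begin{thm}\label{Mk}
For $\aleph_1\leq\kappa\leq\fc$, the structure $\bM_\kappa$ is a $\kappa$-model.
\end{thm}
\begin{proof}
For (K1), let $\dot F$ be a name for $F$ that is forced to be a function. Let $\DD$ consist of the maps $d_p:=\{(x,y):p\Vdash\dot F(x)=y\}$ for all conditions $p$. If $a$ is $V$-countable, then $F\res a$ is old, so some $p$ in the generic filter decides it. Then $a\subseteq\dom d_p$ and $d_p\subseteq F$.

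\smallskip

For (K2), let $H(x)$ be the least $n$ with $x\in A_{G(n)}$, and put $\xi:=G\circ H$. A $V$-countable $a\subseteq X$ is included in some $A_{G(m)}$. On $a$, both maps are then definable in $V$ from $G(0),\dots,G(m)$. So they are amenable.

\smallskip

For (K3), let $(\alpha_n)_{n\in\N}\in V[G]$ be strictly increasing and cofinal in $\omega_1^V$. The set $I:=\{\alpha_n:n\in\N\}$ has finite intersection with every $V$-countable set. Hence any map in $V[G]$ that is constant outside $I$ is amenable. Apply this to the characteristic function of $I$ and to the maps $\alpha_n\mapsto n$ and $\alpha_n\mapsto G(n)$.
\end{proof}

The sequence $(\alpha_n)_{n\in\N}$ is not old, so $\QFAC^{0,1}$ fails in $\bM_\kappa$. To retain choice, we must make $\omega_1$ countable more gently.

\subsubsection{A model with choice}\label{aronszajn}
In $V$, fix injections $e_\beta:\beta\to\N$ for $\beta<\omega_1$ such that $e_\beta\res\alpha$ and $e_\alpha$ differ at only finitely many places when $\alpha<\beta$ (see the proof of \cite[II.5.9]{kunen}). The Aronszajn tree $T:=\{e_\beta\res\alpha:\alpha\leq\beta<\omega_1\}$ has countable levels and size $\aleph_1$.

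\smallskip

Force with the uncountable subsets of $\omega_1$, ordered by inclusion, and let $\mathcal U$ be generic. Fix $\alpha<\omega_1$. Since level $\alpha$ of $T$ is countable, the conditions $X\subseteq\omega_1\setminus\alpha$ on which $\beta\mapsto e_\beta\res\alpha$ is constant are dense. Let $t_\alpha$ be the constant value on such a condition in $\mathcal U$. Any two members of $\mathcal U$ intersect, so the $t_\alpha$ are well defined and form a branch $b$ through $T$. The following lemma plays the role of $\Sigma^1_1$-boundedness.

\begin{lemma}[Boundedness]\label{bounded}
Let $(D_n)_{n\in\N}$ be an old sequence of subsets of $T$, each closed under extension. If $b$ meets every $D_n$, then $b$ meets $\bigcap_nD_n$.
\end{lemma}
\begin{proof}
Let $X\in\mathcal U$ force that $b$ meets every $D_n$. Working in $V$, we claim that for each $n$ there is $\gamma_n<\omega_1$ such that $e_\beta\res\gamma_n\in D_n$ for all $\beta\in X\setminus\gamma_n$.

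Otherwise, for each $\gamma<\omega_1$ pick $\beta_\gamma\in X\setminus\gamma$ with $e_{\beta_\gamma}\res\gamma\notin D_n$. Then $X':=\{\beta_\gamma:\gamma<\omega_1\}$ is a condition below $X$. Given $\alpha<\omega_1$, every uncountable subset of $X'$ contains some $\beta_\gamma$ with $\gamma\geq\alpha$, and then $e_{\beta_\gamma}\res\alpha\notin D_n$. So $X'$ forces $t_\alpha\notin D_n$ for every $\alpha$, contrary to the choice of $X$.

Put $\gamma:=\sup_n\gamma_n<\omega_1$. We have $t_\gamma=e_\beta\res\gamma$ for some $\beta\in X\setminus\gamma$, and hence $t_\gamma\in D_n$ for all $n$.
\end{proof}

An \emph{approximation} is an old family $(f_t)_{t\in T}$ of partial maps from $B$ to $B$ such that $s\subseteq t$ implies $f_s\subseteq f_t$. Let $\FF_b$ be the set of \emph{total} maps of the form $\bigcup_{t\in b}f_t$ for an approximation $(f_t)_{t\in T}$.

\begin{thm}\label{Amodel}
The set $\FF_b$ is closed. The resulting structure $\bA$ is an $\aleph_1$-model and satisfies $\QFAC^{1,1}$.
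\end{thm}
\begin{proof}
Old maps have constant approximations. Composition and pairing can be performed at each node, because $b$ is a chain. Let $F=\bigcup_{t\in b}f_t$ be total and let $(x_n)_{n\in\N}$ be old. Applying Lemma \ref{bounded} to $D_n:=\{t:x_n\in\dom f_t\}$, we find one $t\in b$ such that $f_t$ is defined at all $x_n$. Hence applying the $f_t$ columnwise gives an approximation of the total map $F^\infty$. So $\FF_b$ is closed, and (K1) holds with $\DD=\{f_t:t\in T\}$.

\smallskip

The injection $\iota:=\bigcup b$ from $\omega_1^V$ to $\N$ is in $\bA$, since it is approximated by the nodes themselves. This gives (K3). For (K2), let $\xi(x)$ be the least $\xi$ with $x\in A_\xi$, which is an old map, and put $H:=\iota\circ\xi$.

\smallskip

Finally, a quantifier-free formula $\theta(x^1,y^1)$ with parameters in $\bA$ is equivalent to $F(x\oplus y)(0)=0$ for some $F=\bigcup_{t\in b}f_t$ in $\FF_b$. Assume $(\forall x)(\exists y)\theta(x,y)$, and fix an old well-ordering of $B$. To define $g_t(x)$, take the shortest $s\subseteq t$ such that $f_s(x\oplus y)(0)=0$ for some $y$, and output the least such $y$. Leave $g_t(x)$ undefined if there is no such $s$. Then $(g_t)_{t\in T}$ is an approximation, and $\bigcup_{t\in b}g_t$ is a total choice function for $\theta$.
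\end{proof}

\section{The uncountability of $\R$ on the scale of cardinals}\label{scale}
\subsection{Introduction}
In this section we prove Theorems \ref{mainA} and \ref{mainB}.

\begin{defi}
For a sentence $\varphi$ of $\LL_\omega$, let $\|\varphi\|$ be the least uncountable cardinal $\kappa$ such that $\varphi$ fails in $\bM_\kappa$. Put $\|\varphi\|:=\infty$ if there is no such $\kappa$.
\end{defi}

Each $\bM_\kappa$ satisfies $\Zo$ and all $\LL_2$-sentences true in $V$, so Theorem \ref{mainA}(a) is immediate. For each row $(\varphi,\fx)$ of Figure \ref{table}, Theorems \ref{count}--\ref{helly} below establish the following.
\begin{itemize}
\item If $\kappa<\fx$, then $\varphi$ holds in every $\kappa$-model.
\item The principle $\varphi$ fails in $\bM_{\fx}$.
\item If $\fx=\aleph_1$ and $\varphi$ is not $\BCT$, then $\varphi$ fails in every $\aleph_1$-model.
\end{itemize}
By Theorems \ref{Mk} and \ref{Amodel}, this yields Theorems \ref{mainA}(b) and \ref{mainB}(b). Theorem \ref{mainB}(a) follows from Lemma \ref{small}, and Theorem \ref{mainA}(c) is proved in Section \ref{top}.

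\smallskip

Throughout this section, $\bM$ is a $\kappa$-model. Our main tool turns a countable decomposition in $\bM$ into a covering of size $\kappa$ in $V$.

\begin{lemma}[Covering]\label{cover}
Let $X\subseteq B$ and $H:X\to\N$ be in $\bM$. Let $\II$ be an old family containing every old subset of every fibre of $H$. Then there is an old family of at most $\kappa$ sets, each the union of an old sequence from $\II$, such that every $V$-countable subset of $X$ is included in one of them.
\end{lemma}
\begin{proof}
Apply (K1) to the map that equals $H+1$ on $X$ and $0$ elsewhere. Take the sets $\bigcup_{n\geq1}d^{-1}(n)$ for those $d\in\DD$ such that $d^{-1}(n)\in\II$ for all $n\geq1$.
\end{proof}

\subsection{Countable sets}
We first determine what countability means in $\bM$.

\begin{lemma}\label{small}~
\begin{enumerate}
\item[(a)] If $A$ is countable in $\bM$ and $F\in\bM$, then $F[A]$ is included in an old set of size at most $\kappa$.
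\item[(b)] Every non-empty old subset of $B$ of size at most $\kappa$ has the form $F[A]$ as in \textup{(a)}.
\item[(c)] Old subsets of $B$ of size $\aleph_1$ are countable in $\bM$. If $\kappa=\fc$, then so is $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma \ref{cover} to an injection from $A$ to $\N$, with $\II$ the family of sets with at most one element. This puts $A$ inside an old set $Z$ of size at most $\kappa$. If $\DD$ is given by (K1) for $F$, then $F[A]\subseteq\bigcup_{d\in\DD}d[Z]$. Item (b) follows from (K3).

In both cases of (c), the set is $\sigma$-covered in $V$ by countable sets $(A_\xi)_{\xi<\kappa}$. Choose injections $i_\xi:A_\xi\to\N$ in $V$. For $\xi$ and $H$ as in (K2), the map $x\mapsto\langle H(x),i_{\xi(x)}(x)\rangle$ is injective.
\end{proof}

\begin{thm}\label{count}
We have $\bM\models\NIN$ if and only if $\kappa<\fc$. For proper $\sqsubset$, we have $\bM\models\UU(\sqsubset)$ if and only if $\kappa<\fb(\sqsubset)$. The principles $\cocode$, $\BOOT$, and $\HBU$ fail in $\bM$.
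\end{thm}
\begin{proof}
The first two claims follow from Lemma \ref{small}, since $\sqsubset$ has the same meaning in $\bM$ as in $V$. An old set of size $\aleph_1$ refutes $\cocode$. It also refutes $\BOOT$, which implies $\cocode$ by \cite[\S3.2.4]{NS}.

\smallskip

For $\HBU$, we adapt the familiar derivation of separation from compactness. Let $Z\subseteq2^\N$ be old and of size $\aleph_1$, and let $Y\in\bM$ be injective on $Z$. In $V$, choose for each $f\in2^\N$ some $z(f)\in Z$ that is not a column of $f$. In $\bM$, let $L(f)$ be least such that $\overline{f}L(f)$ witnesses $(f)_{Y(z(f))}\neq z(f)$. Given $f_0,\dots,f_k$, the injectivity of $Y$ provides $f\in2^\N$ with $(f)_{Y(z(f_i))}=z(f_i)$ for all $i\leq k$. This $f$ extends none of the $\overline{f_i}L(f_i)$.

Now identify $2^\N$ with the middle-third set. Let $\Psi$ be $3^{-L}$ on that set, and the distance to that set elsewhere. No finitely many $I_x^\Psi$ cover $[0,1]$.
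\end{proof}

\subsection{Measure}
The three principles about measure correspond to three different characteristics of $\NN$. Note that an old set is null in $\bM$ if and only if it is null in $V$.

\begin{thm}\label{harnack}
If $\kappa<\non(\NN)$, then $\bM\models\HAR$. If $\kappa=\non(\NN)$, and $\kappa=\aleph_1$ or $\bM=\bM_\kappa$, then $\HAR$ fails in $\bM$.
\end{thm}
\begin{proof}
The first claim and the case $\kappa=\aleph_1$ follow from Lemma \ref{small}. For $\bM_\kappa$, let $\{z_\xi:\xi<\kappa\}\subseteq[0,1]$ be an old set of outer measure $\delta>0$, listed without repetition. Its proper initial segments are null. Hence $\kappa$ has uncountable cofinality, and every tail has outer measure $\delta$.

Let $R$ be the set of values of the generic $G$ that exceed all earlier values. Then $R$ is cofinal in $\kappa$ and has order type $\omega$. So $A:=\{z_\xi:\xi\in R\}$ meets each $V$-countable set finitely, and $A$ is a countable set of $\bM_\kappa$, as in the proof of Theorem \ref{Mk}. Given an old open set $O$ with $\mathbf m(O)<\delta$, any condition can be extended by a new largest value $\xi$ with $z_\xi\notin O$. By genericity, $A\not\subseteq O$. Thus $A$ is not null in $\bM_\kappa$.
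\end{proof}

\begin{thm}
The principle $\PHM$ holds in $\bM$ if $\kappa<\add(\NN)$ and fails if $\kappa=\add(\NN)$.
\end{thm}
\begin{proof}
Let $(E_n)_{n\in\N}$ be a sequence of null sets in $\bM$. For $x$ in the union, let $H(x)$ be the least $n$ with $x\in E_n$. By Lemma \ref{cover} with $\II=\NN$, an old family of at most $\kappa$ null sets covers the union. This proves the first claim.

If $\kappa=\add(\NN)$, then $\kappa$ is regular and there is an old increasing sequence $(A_\xi)_{\xi<\kappa}$ of null sets whose union $X$ is not null. This sequence $\sigma$-covers $X$. The fibres of the map $H$ from (K2) are null and have union $X$.
\end{proof}

\begin{thm}
The principle $\WHBU$ holds in $\bM$ if and only if $\kappa<\cov_\sigma(\NN)$.
\end{thm}
\begin{proof}
Suppose $\Psi$ and $\eps$ refute $\WHBU$, and apply (K1) to $\Psi\res[0,1]$. We may assume that each $d\in\DD$ is a partial map from $[0,1]$ to $\R^+$. In $V$, define
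\[\textstyle
O_d:=\bigcup_{x\in\dom d}I^d_x\quad\text{and}\quad C_d:=\{x\in[0,1]:(x+\Q)\cap[0,1]\subseteq O_d\}.
\]
The Borel set $C_d\subseteq O_d$ is invariant under rational translations within $[0,1]$. By the zero-one law, it is null whenever $\mathbf m(O_d)<1$. If $d\subseteq\Psi$, then every compact subset of $O_d$ has measure at most $1-\eps$, and hence so does $O_d$. Given a $V$-countable $a\subseteq[0,1]$, there is such a $d$ defined on $(a+\Q)\cap[0,1]$, and then $a\subseteq C_d$. So $\{C_d:\mathbf m(O_d)<1\}$ witnesses $\cov_\sigma(\NN)\leq\kappa$.

\smallskip

Conversely, let the null sets $(A_\xi)_{\xi<\kappa}$ $\sigma$-cover $[0,1]$. In $V$, choose open sets $O_{\xi,n}\supseteq A_\xi$ of measure below $2^{-n-2}$. With $\xi$ and $H$ from (K2), define $\Psi(x)$ for $x\in[0,1]$ as the largest $2^{-k}$ such that $(x-2^{-k},x+2^{-k})\subseteq O_{\xi(x),H(x)}$. Since $H(x)$ determines $\xi(x)$, every finite union of these intervals has measure below $\sum_n2^{-n-2}=\frac12$.
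\end{proof}

\subsection{Category}
One might expect $\BCT$ to have the value $\cov(\MM)$. That is the value for countable families of \emph{coded} open sets (Section \ref{cichonsec}). For a sequence of characteristic functions, however, we can decide which rationals lie in which set, and this changes the answer.

\begin{thm}\label{bct}
If $\kappa<\fd$, then $\bM\models\BCT$. The principle $\BCT$ fails in $\bM_{\fd}$.
\end{thm}
\begin{proof}
Suppose $(O_n)_{n\in\N}$ refutes $\BCT$ in $\bM$. We may assume that the sequence is decreasing. The sets $Q_n:=O_n\cap\Q\cap(0,1)$ are dense, and their sequence is old because it is coded in $\bM[1]$. In $V$, choose for $\sigma\in\N^{<\N}$ a rational $q_\sigma\in Q_{|\sigma|}$ and a closed interval $J_\sigma\subseteq[0,1]$ of length at most $2^{-|\sigma|}$, with $q_\sigma$ in its interior, such that
\[
J_{\sigma*\langle i\rangle}\subseteq J_\sigma\cap(q_\sigma-2^{-i},q_\sigma+2^{-i}).
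\]
For $g\in B$, let $x_g$ be the point in $\bigcap_nJ_{\overline{g}n}$. Since $O_{|\sigma|}$ is open, there is $k_\sigma$ such that $x_g\in O_{|\sigma|}$ whenever $g$ extends $\sigma$ and $g(|\sigma|)\geq k_\sigma$. The map $\sigma\mapsto k_\sigma$ need not be old.

In $\bM$, let $H(g)$ be the code of $\overline{g}n$ for the least $n$ with $x_g\notin O_n$. If $H(g)$ codes $\tau$, then $g$ extends $\tau$ and $g(m)<k_{\overline{g}m}$ for all $m\geq|\tau|$. So the initial segments of the members of a fibre of $H$ form a finitely branching tree. Every old subset of a fibre therefore has compact closure in $V$. By Lemma \ref{cover}, $B$ is covered in $V$ by $\kappa$ compact sets, and $\fd\leq\kappa$ follows.

\smallskip

For the second claim, let $\kappa=\fd$ and first work in $V$. If $Z\subseteq[0,1]$ is $\sigma$-compact, then $[0,1]\setminus Z$ is Polish, hence empty or a continuous image of $B$. As $f$ ranges over a dominating family, the $\sigma$-compact sets $\{g:g\leq^*f\}$ $\sigma$-cover $B$. So we can fix $\sigma$-compact sets $K(Z,\xi)\subseteq[0,1]\setminus Z$, for $\xi<\kappa$, that $\sigma$-cover $[0,1]\setminus Z$. In $V[G]$, put
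\[
Z_0:=\Q\cap[0,1]\quad\text{and}\quad Z_{n+1}:=K(Z_0\cup\dots\cup Z_n,G(n)).
\]
These sets are pairwise disjoint. Given a $V$-countable $a\subseteq[0,1]$, any condition of length $n$ has a one-step extension forcing $a\subseteq Z_0\cup\dots\cup Z_{n+1}$. Hence $a$ is covered by finitely many $Z_n$ and misses all the others.

Each $Z_n$ is the union of an old sequence $(C_{n,j})_{j\in\N}$ of compact sets. These are nowhere dense, being countable for $n=0$ and disjoint from $\Q$ otherwise. By the previous paragraph, the characteristic function of the relation `$x\in C_{n,j}$' is amenable. In $\bM_\kappa$, the complements of the $C_{n,j}$ thus form a sequence of dense open sets with empty intersection.
\end{proof}

\subsection{Convergence theorems}
We now turn to the theorems of Arzel\`a and Helly, neither of which mentions small sets.

\begin{thm}\label{arz}
The principle $\Arz$ holds in $\bM$ if and only if $\kappa<\cov_\sigma(\EE)$.
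\end{thm}
\begin{proof}
Suppose $(f_n)_{n\in\N}$ and $f$ refute $\Arz$. Subtracting $f$, we may assume $f=0$. The values of the $f_n$ at the rationals form an old array. Hence
\[
g_n(x):=\liminf_{q\to x,\ q\in\Q\cap[0,1]}f_n(q)
\]
defines an old, uniformly bounded sequence of Borel functions. By Riemann integrability, for each $n$ and $\eps>0$ there are rational step functions $s\leq f_n\leq t$ with $\int(t-s)<\eps$. Outside a finite set we also have $s\leq g_n\leq t$. It follows that the Lebesgue integral of $g_n$ equals $\int f_n$. It also follows that each set
\[
E_{n,m}:=\{x\in[0,1]:|f_n(x)-g_n(x)|>2^{-m}\}
\]
is covered by finitely many rational intervals of arbitrarily small total length. So old subsets of $E_{n,m}$ have null closure.

The integrals of the $g_n$ do not tend to $0$. By dominated convergence in $V$, there is an old compact set $P$ with $\mathbf m(P)>0$ such that $g_n(x)$ does not tend to $0$ for any $x\in P$. As $f_n(x)$ does tend to $0$, we have $P\subseteq\bigcup_{n,m}E_{n,m}$. Apply Lemma \ref{cover} to the map sending $x\in P$ to the least $\langle n,m\rangle$ with $x\in E_{n,m}$. We find that $P$ is $\sigma$-covered in $V$ by $\kappa$ members of $\EE$. The Lipschitz map $x\mapsto\mathbf m(P\cap[0,x])/\mathbf m(P)$ sends $P$ onto $[0,1]$ and members of $\EE$ to members of $\EE$. Hence $\cov_\sigma(\EE)\leq\kappa$.

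\smallskip

Conversely, let the sets $A_\xi=\bigcup_jC_{\xi,j}$, for $\xi<\kappa$, $\sigma$-cover $[0,1]$ in $V$, where each $C_{\xi,j}$ is closed and null. With $\xi$ and $H$ from (K2), put $L(x):=\langle H(x),j\rangle$ for the least $j$ with $x\in C_{\xi(x),j}$. Let $f_n$ be the indicator function of $\{x:L(x)\leq n\}$. It vanishes outside finitely many $C_{\xi,j}$, so it is Riemann integrable with integral $0$. Since $f_n$ tends to $1$ pointwise, $\Arz$ fails.
\end{proof}

\begin{thm}\label{helly}
The principle $\Helly$ holds in $\bM$ if and only if $\kappa<\fs$.
\end{thm}
\begin{proof}
Let $\kappa<\fs$, and suppose that in $\bM$ the functions $f_n:[0,1]\to[0,1]$ have variation at most $C$. Apply (K1) to $F:x\mapsto(f_n(x))_{n\in\N}$. Keep those $d\in\DD$ that map a subset of $[0,1]$ to $[0,1]^\N$ and whose coordinates $d_n$ have variation at most $C$ on $\dom d$. This subfamily is old and contains every $d\subseteq F$ from $\DD$.

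Work in $V$. Let $u_{d,n}(x)$ be the variation of $d_n$ on $\dom d\cap[0,x]$. Then $u_{d,n}-d_n$ is non-decreasing on $\dom d$ and extends to a non-decreasing $v_{d,n}:[0,1]\to[-1,C]$. As $\kappa<\fs$, there is an infinite $S\subseteq\N$ along which $u_{d,n}(q)$ and $v_{d,n}(q)$ converge, for all $d$ and all rationals $q\in[0,1]$. By monotonicity, for each $d$ there are only countably many $x\in\dom d$ such that $d_n(x)$ diverges along $S$. This leaves at most $\kappa$ sequences, and they all converge along some infinite $S'\subseteq S$. Every $x\in[0,1]$ is in the domain of some $d\subseteq F$, so $f_n(x)$ converges along $S'$.

\smallskip

Conversely, let $\fs\leq\kappa$. By Lemma \ref{small}(b), $\bM$ contains a set $A\subseteq[0,1]$, a functional $Y$ injective on $A$, and a map $x\mapsto S_x$ from $A$ onto an old splitting family. Put $f_n(x):=2^{-Y(x)}$ if $x\in A$ and $n\in S_x$, and $f_n(x):=0$ otherwise. Each $f_n$ has variation at most $4$. Any infinite $S\subseteq\N$ in $\bM$ is split by some $S_x$, and then $f_n(x)$ diverges along $S$.
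\end{proof}

\subsection{The weak end of the scale}\label{top}
A sentence is $\Pi^2_2$ if it has the form $(\forall Y^2)(\exists Z^2)\psi$, where $\psi$ is a second-order formula that may contain the additional atomic formulas $Y(x)=n$ and $Z(x)=n$. It is $\Pi^2_1$ if $Z$ is absent. Since $\|\NIN\|=\fc$, item (a) below completes the proof of Theorem \ref{mainA}. Item (b) identifies the $\Pi^2_1$-sentences that the scale does not detect.

\begin{thm}\label{gap}~
\begin{enumerate}
\item[(a)] If $\varphi$ is $\Pi^2_2$, then $\|\varphi\|\leq\fc$ or $\|\varphi\|=\infty$.
\item[(b)] If $\varphi$ is $\Pi^2_1$, then $\|\varphi\|=\infty$ if and only if, in every generic extension, $\varphi$ holds in every $\omega$-model of $\RCAo$ with type one part $B$.
\end{enumerate}
\end{thm}
\begin{proof}
Recall that for a poset $\mathbb P$ of size at most $\kappa$, the product $\mathbb P\times\mathrm{Col}(\omega,\kappa)$ is forcing equivalent to $\mathrm{Col}(\omega,\kappa)$.

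For (a), let $\kappa>\fc$. The extension $V[G]$ containing $\bM_\kappa$ includes an extension $V[G']$ by $\mathrm{Col}(\omega,\fc)$. Let $z\in V[G']$ list $B$ in its columns without repetition. In either extension, a map $Y:B\to\N$ is coded by the real $\lambda i.Y((z)_i)$. Amenability of $Y$ is arithmetical in this code and $z$, and quantifiers over $B$ become number quantifiers. So a single $\Pi^1_2(z)$-statement expresses $\bM_{\fc}\models\varphi$ in $V[G']$ and $\bM_\kappa\models\varphi$ in $V[G]$. By Shoenfield absoluteness, the two models agree on $\varphi$.

For (b), suppose $Y$ refutes $\varphi$ in an $\omega$-model with type one part $B$. That model is closed under $x\mapsto\lambda n.Y((x)_n)$, so $Y$ is amenable. Passing to a collapse extension for large $\kappa$, we see that $Y$ refutes $\varphi$ in $\bM_\kappa$. The other direction is trivial.
\end{proof}

\section{Implications between third-order principles}\label{applications}
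We apply the above to obtain independence results in Section \ref{choice} and a complete classification in Section \ref{cichonsec}. The conservation theorem is in Section \ref{conssec}.

\subsection{Numerical choice and other independence results}\label{choice}
Sanders and Taranovsky \cite{ST} introduced the following principle, in which $\varphi$ is any $\Pi^1_1$-formula with higher-order parameters.

\begin{princ}[$\BNC$]
$(\forall n)(\exists m)\varphi(n,m)\to(\exists g^1)(\forall n)(\exists m\leq g(n))\varphi(n,m)$.
\end{princ}

Their principle $\ENC$ has the stronger conclusion $(\exists g^1)(\forall n)\varphi(n,g(n))$. They show that the second-order versions of both are equivalent to $\sys{ATR}_0$, that $\ENC$ implies $\cocode$ and hence $\HAR$, and that $\BNC$ implies $\NIN$.

\begin{thm}\label{bnc}
We have $\bA\models\BNC$ if and only if $\fb>\aleph_1$.
\end{thm}
\begin{proof}
Let $Y$ be injective on $A$. Applying $\BNC$ to $(\forall x\in A)(Y(x)\leq n\to F(x)(n)\leq m)$ yields a $\leq^*$-bound for $F[A]$. So $\BNC$ implies $\UU(\leq^*)$, which fails in $\bA$ if $\fb=\aleph_1$.

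\smallskip

Now let $\fb>\aleph_1$, and assume $(\forall n)(\exists m)\varphi(n,m)$ in $\bA$. Using $\mu^2$, write $\varphi(n,m)$ as $(\forall x^1)(Z(n,m,x)=0)$. Outside $\bA$, let $h(n)$ be the least $m$ with $\varphi(n,m)$. Apply (K1) to $Z$. For $d\in\DD$, let $h_d(n)$ be the least $m$ such that $d(n,m,x)=0$ whenever it is defined. If $d\subseteq Z$, then $h_d$ is total. Choose an old $g$ that eventually dominates every total $h_d$.

Suppose $h(n)>g(n)$ for infinitely many $n$. Then for each $k$ there are $n>k$ and $x_0,\dots,x_{g(n)}$ with $Z(n,m,x_m)\neq0$ for all $m\leq g(n)$. By $\QFAC^{0,1}$ there is an old sequence of such witnesses. By (K1), one $d\subseteq Z$ is defined at all of them. Then $h_d(n)>g(n)$ infinitely often, a contradiction. So $h\leq^*g$, and a finite modification of $g$ is the required bound.
\end{proof}

Item (a) below confirms the speculation in \cite[\S2.2]{ST}. The other items illustrate how further results can be read off from the set-theoretic literature.

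\begin{cor}\label{separations}
Over $\Zo+\QFAC^{1,1}$, the following hold.
\begin{enumerate}
\item[(a)] The principle $\BNC$ implies neither $\HAR$ nor $\ENC$.
\item[(b)] The conjunction of $\Helly$, $\HAR$, and $\BCT$ does not imply $\Arz$.
\item[(c)] The conjunction of $\PHM$, $\WHBU$, $\Arz$, $\BCT$, and $\BNC$ does not imply $\Helly$.
\end{enumerate}
\end{cor}
\begin{proof}
We build $\bA$ over a suitable forcing extension and apply Theorems \ref{mainB} and \ref{bnc}. This suffices, as unprovability is arithmetical and hence absolute.

For (a), Laver's model has $\fb=\aleph_2$ and $\non(\NN)=\aleph_1$ \cite[\S11.7]{blass}.

For (b), Blass and Shelah \cite{BS} give a model with $\fs=\aleph_2$ and a non-principal ultrafilter on $\N$ generated by $\aleph_1$ sets. For each generator, the binary sequences constant on it form a closed null set. These sets cover $2^\N$, so $\cov_\sigma(\EE)=\cov(\EE)=\aleph_1$. On the other hand, $\fs\leq\fd$ and $\fs\leq\non(\NN)$ hold in $\ZFC$ \cite{blass}.

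For (c), one can force $\fs=\aleph_1<\add(\NN)$ \cite{JS}. The cardinals $\cov_\sigma(\NN)$, $\cov_\sigma(\EE)$, $\fd$, and $\fb$ are all at least $\add(\NN)$.
\end{proof}

\subsection{Cicho\'n's diagram}\label{cichonsec}
In this section, null and meagre sets are taken in $2^\N$. As in \cite[\S3]{bart}, each $x\in\N^\N$ codes a null $G_\delta$-set $\mathsf N_x$ and a meagre $F_\sigma$-set $\mathsf M_x$, and the coded sets are cofinal in the two ideals. Where a point of $2^\N$ is required, we read $x$ modulo $2$. For $(\II,\mathsf I)$ equal to $(\NN,\mathsf N)$ or $(\MM,\mathsf M)$, define $x\sqsubset_{\fx}y$ as follows.
\[
\begin{array}{c|cccccc}
\fx&\add(\II)&\cov(\II)&\non(\II)&\cof(\II)&\fb&\fd\\ \hline
x\sqsubset_{\fx}y&\mathsf I_x\subseteq\mathsf I_y&y\notin\mathsf I_x&x\in\mathsf I_y&\mathsf I_y\not\subseteq\mathsf I_x&x\leq^*y&y\not\leq^*x
\end{array}
\]
These relations are proper, and $\fb(\sqsubset_{\fx})=\fx$. We write $\UU_{\fx}$ for $\UU(\sqsubset_{\fx})$. For instance, $\UU_{\cov(\MM)}$ is the Baire category theorem for countable families of coded sets, a version of which appears in the appendix of \cite{NS}.

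\begin{figure}[h]
\begin{tikzcd}[row sep=small]
\UU_{\cov(\NN)}\arrow[r]&\UU_{\non(\MM)}\arrow[r]&\UU_{\cof(\MM)}\arrow[r]&\UU_{\cof(\NN)}\\
&\UU_{\fb}\arrow[r]\arrow[u]&\UU_{\fd}\arrow[u]&\\
\UU_{\add(\NN)}\arrow[r]\arrow[uu]&\UU_{\add(\MM)}\arrow[r]\arrow[u]&\UU_{\cov(\MM)}\arrow[r]\arrow[u]&\UU_{\non(\NN)}\arrow[uu]
\end{tikzcd}
\caption{Cicho\'n's diagram in third-order arithmetic}\label{diagram}
\end{figure}

Call an assignment of truth values to the ten principles \emph{allowed} if it respects the arrows in Figure \ref{diagram} and the implications
\begin{equation}\label{minmax}
(\UU_{\fb}\wedge\UU_{\cov(\MM)})\to\UU_{\add(\MM)}\quad\text{and}\quad\UU_{\cof(\MM)}\to(\UU_{\fd}\vee\UU_{\non(\MM)}).
\end{equation}
There are $23$ allowed assignments. Let $\sys{T}$ be $\Zo$ together with all $\LL_2$-sentences provable in $\ZFC$.

\begin{thm}\label{cichon}
The system $\sys{T}$ proves \eqref{minmax} and the implications in Figure \ref{diagram}. If $\ZFC$ is consistent, then every allowed assignment is consistent with $\sys{T}+\QFAC^{1,1}$.
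\end{thm}
\begin{proof}
For each arrow $\UU_{\fx}\to\UU_{\fy}$, $\ZFC$ proves that there are Borel maps $\phi$ and $\psi$ such that $\phi(x)\sqsubset_{\fx}y$ implies $x\sqsubset_{\fy}\psi(y)$; see \cite{PR} and \cite[Theorem 3.11]{bart}. The existence of codes for such maps is an $\LL_2$-sentence, and $\Zo$ turns the codes into functionals. Given $A$ and $F$, apply $\UU_{\fx}$ to $\phi\circ F$, and apply $\psi$ to the resulting bound.

\smallskip

For \eqref{minmax}, we use the classical argument for $\add(\MM)\geq\min(\fb,\cov(\MM))$; see \cite[\S5]{blass}. It provides definable maps $p,h,k$ such that
\begin{equation}\label{truss}
[z\notin\mathsf M_{p(x)}\wedge h(x,z)\leq^*g]\to\mathsf M_x\subseteq\mathsf M_{k(z,g)}.
\end{equation}
Indeed, let $(q_n)_{n\in\N}$ list the elements of $2^\N$ with finite support, and write $\mathsf M_x$ as an increasing union of closed sets $C_n$. Let $\mathsf M_{p(x)}$ include all translates $\mathsf M_x+q_n$. Let $W(z,n,l)$ be the basic neighbourhood of $z+q_n$ given by its first $l$ digits. Let $h(x,z)(n)$ be the least $l$ such that $W(z,n,l)$ misses $C_n$, or $0$ if there is none. Finally, let $\mathsf M_{k(z,g)}$ include the complement of the dense $G_\delta$-set $\bigcap_m\bigcup_{n\geq m}W(z,n,g(n))$.

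Given a countable $A$ and $F$, use $\UU_{\cov(\MM)}$ to find $z$ outside $\mathsf M_{p(F(a))}$ for all $a\in A$. Then use $\UU_{\fb}$ to find $g$ dominating all $h(F(a),z)$. By \eqref{truss}, $k(z,g)$ is the bound required by $\UU_{\add(\MM)}$. Next, suppose $(A,F)$ refutes $\UU_{\non(\MM)}$ and $(A',F')$ refutes $\UU_{\fd}$. By \eqref{truss}, every $\mathsf M_x$ is included in $\mathsf M_{k(F(a),F'(a'))}$ for some $(a,a')\in A\times A'$. Since $A\times A'$ is countable, $\UU_{\cof(\MM)}$ fails.

\smallskip

For the second claim, we use the completeness of Cicho\'n's diagram (\cite{BJS}, \cite[\S\S7.5--7.6]{BJ}). It says that any assignment of $\aleph_1$ and $\aleph_2$ to the ten cardinals is consistent with $\ZFC$, provided it respects the diagram and the equations $\add(\MM)=\min(\fb,\cov(\MM))$ and $\cof(\MM)=\max(\fd,\non(\MM))$. Given an allowed assignment, read `false' as $\aleph_1$ and `true' as $\aleph_2$, and build $\bA$ over a corresponding universe. Having the same reals, $\bA$ satisfies each $\LL_2$-theorem of $\ZFC$. It realises the assignment by Theorem \ref{mainB}.
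\end{proof}

\subsection{A conservation result}\label{conssec}
We finish by characterising the implications between the principles $\UU(\sqsubset)$ for arbitrary relations.

\smallskip

Add to $\LL_2$ a new unary predicate $P$ on $\N^\N$. Let $\Z_2^P$ consist of $\Z_2$ and the single axiom that $P$ is closed under $\oplus$. We stress that $P$ does \emph{not} occur in the comprehension or induction axioms. Let $\UU^P(\sqsubset)$ be the scheme
\[
(\exists y)(\forall n)(\forall x)[P(x)\to h(n,x)\sqsubset y],
\]
asserted whenever an $\LL_2$-formula with parameters defines a total map $h:\N\times\N^\N\to\N^\N$. In words, all definable images of $\N\times P$ are bounded.

\begin{thm}\label{conservation}
Let $\Gamma$ be a set of $\LL_2$-sentences, and let $\sqsubset_1,\dots,\sqsubset_m$ and $\sqsubset'_1,\dots,\sqsubset'_n$ be relations, with $n\geq1$. Suppose $\Z_2+\Gamma$ proves that every sequence is $\sqsubset'_1$-bounded. Then the following are equivalent.
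\begin{enumerate}
\item[(a)] The system $\Zo+\Gamma$ proves $\bigwedge_i\UU(\sqsubset_i)\to\bigvee_j\UU(\sqsubset'_j)$.
\item[(b)] The system $\Z_2^P+\Gamma+\bigcup_i\UU^P(\sqsubset_i)$ proves $\bigvee_j(P\text{ is $\sqsubset'_j$-bounded})$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (b), and suppose that a model of $\Zo+\Gamma$ satisfies all $\UU(\sqsubset_i)$ and no $\UU(\sqsubset'_j)$. Taking a disjoint union, we obtain a countable $A$ and a map $F$ such that $F[A]$ is not $\sqsubset'_j$-bounded for any $j$. In the model, let $A^*$ be the set of canonical codes of finite full binary trees with leaves labelled by elements of $A$. This set is countable: replace each label by its image under the injection. Let $F^*$ apply $F$ to the labels and join the results by $\oplus$ along the tree. Interpret $P$ as the class $F^*[A^*]$. It includes $F[A]$ and is closed under $\oplus$. Definable maps are given by functionals and $\N\times A^*$ is countable, so each $\UU^P(\sqsubset_i)$ holds. This contradicts (b), and (a) follows.

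\smallskip

Now assume that (b) fails. Take a countable, possibly non-standard, model $(N,B,P)$ of the theory in (b) in which $P$ is not $\sqsubset'_j$-bounded for any $j$. By hypothesis, no element of $B$ has all members of $P$ among its columns. We shall add a functional $J:B\to N$ that makes $P$ the image of a countable set, while every countable family remains inside a definable image of $N\times P$.

\smallskip

First of all, consider any $J:B\to N$ such that $J^*(x):=x\oplus\lambda l.J((x)_l)$ is in $B$ for all $x\in B$. A \emph{program} is a list $\pi=(h_0,\dots,h_r)$, of standard finite length, of definable maps $B\to B$. Put
\[
\pi^J:=h_r\circ J^*\circ h_{r-1}\circ\dots\circ J^*\circ h_0.
\]
The \emph{queries} of the computation $\pi^J(x)$ are the columns of the $r$ arguments to which $J^*$ is applied. Changing $J$ outside the queries does not affect the computation. A \emph{collision} of $\pi^J$ is a pair $x\neq x'$ with $\pi^J(x)(0)=\pi^J(x')(0)>0$.

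The maps $\pi^J$ form a closed set. Closure under composition is clear. Consider the operations $F\mapsto F^\infty$ and $F\mapsto F'$, where $F'(x\oplus y):=F(x)\oplus y$. Both commute with composition and preserve definability. By rearranging columns, both send $J^*$ to a map $h_1\circ J^*\circ h_0$. This gives closure under both operations, and pairing is obtained by using the second one twice.

\smallskip

Secondly, we construct $J$. Externally, list $P$ as $(a_k)_{k\in\omega}$, $B$ as $(s_k)_{k\in\omega}$, and the programs as $(\pi_k)_{k\in\omega}$. At the start of stage $k$ we have distinct $c_0,\dots,c_{k-1}\in P$. Let $J_k$ be the definable map sending $c_l$ to $l+1$ for $l<k$, and everything else to $0$. Stage $k$ has three steps.
\begin{enumerate}
\item[(i)] Declare all columns of $s_k$ \emph{frozen}.
\item[(ii)] For each $e\leq k$ such that $\pi_e^{J_k}$ has a collision, choose one and freeze the queries of both its computations.
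\item[(iii)] Choose $a\in P$ such that $c_k:=a_k\oplus a$ has not been frozen so far and differs from $c_0,\dots,c_{k-1}$.
\end{enumerate}
Step (iii) is possible because the right halves of the excluded points are among the columns of a single element of $B$. Note that $c_k\in P$. Put $J(c_k):=k+1$ for all $k\in\omega$, and $J(x):=0$ for all other $x$. Then $J$ agrees with $J_k$ on all points frozen by stage $k$. By (i), $J^*$ maps $B$ to $B$.

Let $\bM$ be the model of $\Zo+\Gamma$ that Lemma \ref{extension} associates with the maps $\pi^J$. In $\bM$, the set $\{x:J(x)>0\}$ is countable, and taking left halves maps it onto $P$. So every $\UU(\sqsubset'_j)$ fails in $\bM$.

\smallskip

Finally, we verify $\UU(\sqsubset_i)$ in $\bM$. Let $A,Y,F\in\bM$ with $Y$ injective on $A$. Choose $e$ such that $\pi_e^J(x)=\langle Y(x)+1\rangle*F(x)$ for $x\in A$, and $\pi_e^J(x)(0)=0$ for $x\notin A$. Then $\pi_e^J$ has no collision. A collision chosen in step (ii) persists for $J$, so $\pi_e^{J_k}$ has no collision for any $k\geq e$.

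Put $z_k:=c_0\oplus(c_1\oplus(\cdots\oplus c_k))\in P$. The map $J_k$, and hence $\pi_e^{J_k}$, is definable from $k$ and $z_k$ by a formula that does not depend on $k$. There is therefore a total definable map $h$ with the following property for all standard $k$ and all $v\in N$: if exactly one $x$ satisfies $\pi_e^{J_k}(x)(0)=v+1$, then $h(\langle k,v\rangle,z_k)$ is $\pi_e^{J_k}(x)$ with its first entry removed.

Let $x\in A$. The queries of $\pi_e^J(x)$ are columns of finitely many $s_l$. By (i), we have $\pi_e^{J_k}(x)=\pi_e^J(x)$ for all large $k\geq e$. As there are no collisions, $F(x)=h(\langle k,Y(x)\rangle,z_k)$ for such $k$. Thus $F[A]\subseteq h[N\times P]$, which is $\sqsubset_i$-bounded by $\UU^P(\sqsubset_i)$. Hence $\bM$ witnesses the failure of (a).
\end{proof}

A proof as in item (b) uses only finitely many definable maps, and it applies to every set of reals closed under $\oplus$. Since closing an infinite set under $\oplus$ does not change its size, such a proof from true $\Gamma$ is also a proof of $\min_i\fb(\sqsubset_i)\leq\max_j\fb(\sqsubset'_j)$ for proper relations. This is why cardinal characteristics appear in the Reverse Mathematics of countable sets.

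\end{document}
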